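# UNIFORM ASYMPTOTIC EXPANSIONS FOR WEIGHTED CONVOLUTIONS OF LIGHT SUBEXPONENTIAL DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand to any order the tail of a weighted sum of independent light subexponential random variables, with a relative error which is uniform in the weights and in the level. The only small parameter is the largest weight divided by the sum of the standard deviation and the level. One formula thus covers the central zone, the Cramér zone, the big jump zone and the transitions between them. The weights need only be square summable, and the tails may be lognormal, Weibull or nearly exponential. The first term of the expansion extends Nagaev's theorem to arbitrary weights.

**Keywords:** asymptotic expansion, weighted sum, subexponential distribution, large deviations, saddlepoint approximation, Laplace character, linear process.

## 1. Introduction.

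A sum of a fixed number of independent subexponential random variables is large because one summand is large (Chistyakov, 1964). A sum of very many such variables is approximately normal, and its moderate deviations are shared among all the summands. The linear statistics met in time series, regression and risk theory lie between these two descriptions. One would like an approximation of their tails whose accuracy does not depend on knowing beforehand which description is closer to the truth.

In this paper we obtain such an approximation, to any order, for subexponential distributions which are lighter than any power. Let $X,X_1,X_2,\dots$ be independent, with common distribution function $F$, mean $0$ and variance $1$. Write $\overline F=1-F$. For a nonzero square summable sequence $(c_i)$, put
$$S=\sum_i c_iX_i,\qquad \sigma^2=\sum_i c_i^2,\qquad a=\max_i|c_i| .$$
We write $G$ for the distribution function of $S$, and $F_i$ for that of $c_iX_i$.

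For fixed weights, Davis and Resnick (1988) found an equivalent of $\overline G$, and Barbe and McCormick (2005) found the higher order terms. For positive weights, the main result of the latter paper is as follows. In it, $h=F'/\overline F$ is the hazard rate.

**Theorem.** (Barbe and McCormick, 2005, Theorem 2.3.1). *Let the weights be fixed and positive, with $\sum c_i^\rho<\infty$ for some $\rho<1$, and let $F$ vanish near $-\infty$. If $h$ is smoothly varying of negative index and order $m$, and $th(t)/\log t\to\infty$, then, as $t\to\infty$,*
$$\overline G(t)=\sum_{i:\,c_i=a}\ \sum_{0\le p\le m}\frac{(-1)^p}{p!}\,\mathbb E(S-c_iX_i)^p\;\overline F_i^{(p)}(t)+o\bigl(h^m(t)\overline F(t/a)\bigr).$$

When $a=1$, this is an expansion in powers of $\sigma h(t)$, and it cannot be uniform in the weights. For $n$ equal weights and $\overline F(t)=e^{-t^\alpha}$, the parameter is small only if $t\gg n^{1/(2-2\alpha)}$, whereas a big jump appears as soon as $t$ is of order $n^{1/(2-\alpha)}$.

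For equal weights, the first order behavior on the whole axis is the subject of a classical theory. It is due to A.V. Nagaev (1969), S.V. Nagaev (1973) and Rozovskii (1993), and was continued by Borovkov and Mogul'skii (2006) and by Ercolani, Jansen and Ueltschi (2019). It concerns hazard functions $-\log\overline F$ growing at most like a power less than $1$. Denisov, Dieker and Shneer (2008) treat the big jump domain for general subexponential tails. Higher order expansions are known in separate zones; see Saulis (1999) for the Cramér and Linnik zones, and Borovkov and Borovkov (2008) for the big jump zone. Corrections to the known asymptotics have recently been studied in the physics literature, by Smith (2025), Bassanoni and Hamdi (2026) and Burov (2026).

Less is known for weights which vary with the level. For Weibull type tails, Gantert, Ramanan and Rembart (2014) and Aurzada (2020) obtain the asymptotic behavior of $\log\overline G$ in the big jump zone. Exact asymptotics are given by Peligrad, Sang, Zhong and Wu (2014) for regularly varying tails, and by Mikosch and Rodionov (2021) for sums of certain short memory processes in the big jump zone.

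We construct explicit quantities $A$ and $J_i$ such that, for any prescribed $N$,
$$\overline G(t)=\Bigl(A+\sum_iJ_i\Bigr)\bigl(1+O(\varepsilon^N)\bigr),\qquad \varepsilon=\frac a{\sigma+t},$$
uniformly over the weights and over $t\ge0$. The term $A$ accounts for a deviation shared among all the summands. The term $J_i$ accounts for a jump of the $i$-th summand, helped by a shared deviation of the others. To our knowledge, no expansion with a uniform relative error was known for these tails even for equal weights. The leading term appears to be new for general weights, and also for equal weights when the tail is nearly exponential.

Section 2 states the results, section 3 gives examples, and section 4 contains the proofs.

## 2. Main results.

We first describe the distributions. We then introduce a substitute for the cumulant generating function, which is infinite on the positive half-line. The expansions are in the third subsection.

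### 2.1. Hazard functions.

**Definition.** *An infinitely differentiable function $R$, defined near $+\infty$, is a smooth hazard function of index $\alpha\in[0,1]$ if $h=R'$ tends to $0$, the function $q=-h'$ is positive, $x^2q(x)\to\infty$, and for every $p\ge1$,*
$$x^pq^{(p)}(x)/q(x)\to(\alpha-2)(\alpha-3)\cdots(\alpha-p-1).$$
*The upper tail of $F$ is smooth if $\overline F=e^{-R}$ ultimately, and nearly smooth if $\overline F\sim e^{-R}$, for such an $R$.*

The lognormal tail and $\exp(-\log^\beta x)$, $\beta>1$, have index $0$. Weibull tails have index in $(0,1)$. The tails $\exp(-x/\log^\beta x)$, $\beta>0$, have index $1$. The class is stable under increasing affine changes of variable, and lattice distributions can be nearly smooth. Regularly varying tails are excluded.

Put $B(x)=R(x)-xh(x)$, so that $B'(x)=xq(x)$. Then $xh(x)\to\infty$ and $B(x)/\log x\to\infty$. Since $q$ is regularly varying of index $\alpha-2$, Karamata's theorem (Bingham, Goldie and Teugels, 1989, Theorem 1.5.11) gives $x^2q/B\to\alpha$ and $xq/h\to1-\alpha$. We may therefore restrict $R$ to a half-line $[x_0,\infty)$ on which $q$ decreases and
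$$1\le x^2q(x)\le1.1\,B(x),\qquad xq(x)\le2h(x),\qquad q(0.9x)\le1.25\,q(x).\tag{2.1.1}$$
In particular, $x^4h(x)$ increases there.

**Convention.** *The standing conditions hold if the upper tail of $F$ is nearly smooth and we are in one of the following cases.*

*(a) The upper tail of $-X$ is nearly smooth too, with hazard function $R_-$. The weights are arbitrary.*

*(b) All moments of $F$ are finite and the weights are nonnegative.*

*(c) $F$ vanishes near $-\infty$, and $\max_ic_i\ge\kappa a$ for a fixed positive $\kappa$.*

No relation between $R$ and $R_-$ is assumed in case (a). In the three cases we set respectively $h_-=R_-'$, $h_-(x)=1/x$ and $h_-=\sqrt h$. We put $I_x=[-h_-(x),h(x)]$.

Zero weights are discarded, and $a_i=|c_i|$. We call $i$ a *jump index* if $c_i>0$ or if we are in case (a). For such an index, $R_i(y)$ is $R(y/a_i)$ or $R_-(y/a_i)$ according to the sign of $c_i$. The functions $h_i,q_i,B_i$ are derived from $R_i$ as $h,q,B$ are from $R$. They satisfy (2.1.1) on $[a_ix_0,\infty)$.

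### 2.2. Cumulant functions and Laplace characters.

Let $k_x(s)=\log\mathbb E(e^{sX}\mid |X|\le x)$.

**Definition.** *A function $k$, infinitely differentiable near $0$, is a cumulant function of order $m$ if, for $0\le p\le m$,*
$$\sup_{s\in I_x}|k^{(p)}(s)-k_x^{(p)}(s)|=O(x^{-4m})\qquad\text{as }x\to\infty .$$

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1/2,1/2]$ and supported by $[-1,1]$. For small nonzero $s$, let $\xi(s)$ be the largest $x$ such that $s\in I_x$.

**Proposition 2.2.1.** *Under the standing conditions,*
$$k(s)=\log\mathbb E\,e^{sX}\chi\bigl(X/\xi(s)\bigr),\qquad k(0)=0,$$
*is a cumulant function of every order. Suppose that the indices of the hazard functions are less than $1$, and let $\gamma_p$ be the cumulants of $F$. Then $\sum_{2\le p\le n}\gamma_ps^p/p!$ is a cumulant function of order $m$ for $n$ large enough.*

Fix $m\ge18$ and a cumulant function $k$ of order $m$. We have $k(0)=k'(0)=0$ and $k''(0)=1$. Fix $s_0\in(0,1/2]$ such that $|k''-1|\le1/100$ on $[-s_0,s_0]$. For $|s|\le s_0/a$, set
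$$K(s)=\sum_jk(c_js),\qquad K_i(s)=K(s)-k(c_is).$$
When $k$ is a polynomial, $K$ involves only finitely many power sums of the weights.

Let $\mathrm D$ denote differentiation. Following Barbe and McCormick (2005), the Laplace character of a random variable $Z$ is
$$\mathsf L_Z=\sum_{0\le p\le m}\frac{\mathbb EZ^p}{p!}(-\mathrm D)^p ,$$
and $\circ$ is the product of operators modulo $\mathrm D^{m+1}$. Modulo $\mathrm D^{m+1}$, the character is the exponential of the cumulant series of $Z$ evaluated at $-\mathrm D$. We shall apply an exponential tilt, treat the first two cumulants exactly, and expand only the others. This leads to the operator of degree at most $m$
$$\mathsf H_{K,\lambda}=\exp\Bigl(\sum_{3\le p\le m}\frac{K^{(p)}(\lambda)}{p!}(-\mathrm D)^p\Bigr)\quad\text{modulo }\mathrm D^{m+1}.$$

### 2.3. Asymptotic expansions.

Let $t\ge0$. We write $\varphi_v$ for the centered normal density of variance $v$, and $\Phi$ for the standard normal distribution function.

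If $K'(\lambda)=t$ has a solution $\lambda$ in $[0,s_0/a]$, set
$$A=e^{K(\lambda)-\lambda t}\int_0^\infty e^{-\lambda z}\,\mathsf H_{K,\lambda}\varphi_{K''(\lambda)}(z)\,dz,\qquad A^\circ=e^{K(\lambda)-\lambda t+\sigma^2\lambda^2/2}\,\overline\Phi(\sigma\lambda).$$
Otherwise set $A=A^\circ=0$.

For a jump index $i$, the *$i$-th saddlepoint* is the pair $(x,\lambda)$ such that
$$x+K'(\lambda)=t,\qquad\lambda=h_i(x)\le s_0/a,\qquad\sigma^2q_i(x)\le2/3.\tag{2.3.1}$$
There is at most one, because the two inequalities define a half-line on which $x+K'(h_i(x))$ increases. Here $x$ is the size of the jump, and $\lambda$ is the tilt applied to the other summands.

If the saddlepoint exists, let $\Gamma_i$ be the normal distribution with mean $t-K_i'(\lambda)$ and variance $K_i''(\lambda)$, possibly degenerate. Set
$$J_i=e^{K_i(\lambda)-\lambda t}\int_{|y-x|\le x/10}\mathsf H_{K_i,\lambda}\bigl(e^{\lambda y-R_i(y)}\bigr)\,\Gamma_i(dy),\qquad J_i^\circ=\frac{e^{K(\lambda)-\lambda(t-x)-R_i(x)}}{\sqrt{1-\sigma^2q_i(x)}},$$
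where the operator acts on the variable $y$. For all other indices, set $J_i=J_i^\circ=0$. Only finitely many saddlepoints exist, since $x\le t$ and $h_i(t)\to\infty$ as $c_i\to0$.

Recall that $\varepsilon=a/(\sigma+t)$. Our main result is the following.

**Theorem 2.3.1.** *Assume the standing conditions, with a smooth upper tail and, in case (a), a smooth lower tail. Let $N$ be a positive integer and $m=6N+12$. There exist positive $C$ and $\varepsilon_0$, depending neither on the weights nor on $t$, such that*
$$\Bigl|\overline G(t)-A-\sum_iJ_i\Bigr|\le C\varepsilon^N\,\overline G(t)$$
*whenever $t\ge0$ and $\varepsilon\le\varepsilon_0$.*

The proof also identifies each term. Call $c_iX_i$ large if it exceeds $a_i^{3/4}(\sigma+t)^{1/4}$. Then $A$ approximates the probability that $S>t$ with no large summand, and $J_i$ the probability that $S>t$ with $c_iX_i$ as the only large summand. The sum of the absolute errors obeys the bound of the theorem.

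The leading term requires no smoothness of $F$ itself.

**Theorem 2.3.2.** *Assume the standing conditions and take $m=18$. As $\varepsilon\to0$, uniformly in the weights and in $t\ge0$,*
$$\overline G(t)\sim A^\circ+\sum_iJ_i^\circ .$$

For equal weights and index less than $1$, this has the form found by the Nagaevs and Rozovskii. In particular, the two saddlepoint equations and the square root in $J_i^\circ$ appear in the local theorems of Ercolani, Jansen and Ueltschi (2019).

## 3. Examples.

*Example 1. Fixed weights.* As $t\to\infty$, the term $A$ vanishes ultimately and the relative error is $O(t^{-N})$. A formal computation explains the link with the theorem quoted in the introduction. Integration against $\Gamma_i$ amounts to applying $\exp(-K_i'(\lambda)\mathrm D+K_i''(\lambda)\mathrm D^2/2)$ at the point $t$. Thus $J_i$ stands for
$$e^{-\lambda t}e^{K_i(\lambda-\mathrm D)}\bigl(e^{\lambda t}\overline F_i(t)\bigr)=e^{K_i(-\mathrm D)}\overline F_i(t).$$
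So $J_i$ is a resummation of the Laplace character of $S-c_iX_i$ applied to $\overline F_i$. It remains accurate when the successive terms of that character grow.

*Example 2. Linear processes.* Suppose that both tails are smooth. Let $S$ be the sum of $n$ consecutive values of the process $\sum_{i\in\mathbb Z}g_{l-i}X_i$, where $g$ is square summable. Then $c_i=g_{1-i}+\dots+g_{n-i}$. As in Ibragimov and Linnik (1971, chapter 18),
$$a^2\le\sum_i|c_i^2-c_{i+1}^2|\le4\|g\|_2\,\sigma .$$
Hence, if $\sigma\to\infty$, Theorem 2.3.1 holds on the whole half-line $t\ge0$ with relative error $O(\sigma^{-N/2})$. The memory may be short or long, and the coefficients need no regularity.

*Example 3. Kernel weights.* In case (b), let $\overline F(x)\sim e^{-x^\alpha}$ with $0<\alpha<2/3$. Take $c_i=w(i/n)$ for $1\le i\le n$, where $w$ is nonnegative and twice continuously differentiable on $[0,1]$. Suppose that $w$ attains its maximum $1$ only at an interior point $u$, with $w''(u)<0$. Let $t$ be a positive multiple of $n$. Gantert, Ramanan and Rembart (2014) show that $\log\overline G(t)\sim-t^\alpha$.

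For $c_i\ge1/2$, the saddlepoint satisfies $t-x\sim\sigma^2h_i(t)$, and
$$\log J_i^\circ=-(t/c_i)^\alpha+\sigma^2h_i^2(t)/2+o(1).$$
The other terms add up to at most $\exp(-(1+\eta)t^\alpha)$ for some positive $\eta$. Summing over $i$ by Laplace's method, we obtain from Theorem 2.3.2
$$\overline G(t)\sim n\Bigl(\frac{2\pi}{\alpha|w''(u)|\,t^\alpha}\Bigr)^{1/2}\exp\Bigl(-t^\alpha+\frac{\alpha^2\sigma^2}2\,t^{2\alpha-2}\Bigr).$$

*Example 4. A second order term at the transition.* Let $a=1$. At the $i$-th saddlepoint, put $q=q_i(x)$, $v=K_i''(\lambda)$ and $\tau=v/(1-qv)$. Expanding $R_i$ about $x$ in the integral defining $J_i$ gives
$$J_i=\frac{e^{K_i(\lambda)-\lambda(t-x)-R_i(x)}}{\sqrt{1-qv}}\Bigl(1-\frac{R_i^{(4)}(x)\,\tau^2}8+\frac{5R_i^{(3)}(x)^2\tau^3}{24}+O\bigl((x^2q)^{-2}+\sqrt q\bigr)\Bigr).$$
Consider a Weibull tail of index $\alpha<2/3$, equal weights, and $t$ of order $n^{1/(2-\alpha)}$. The displayed correction is then of exact order $t^{-\alpha}$, and the remainder is smaller.

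*Example 5. A nearly exponential tail.* In case (b), take $R(x)=x/\log x$ and $n$ weights equal to $1$. Let $x=\theta n/\log^2n$ with $\theta>3/2$, and $t=x+K'(h(x))$. Then $nq(x)\to1/\theta$, so that $(x,h(x))$ is the saddlepoint. Moreover, $t\sim n/\log n$ and
$$\log\frac{nJ_1^\circ}{A^\circ}=\bigl(1+o(1)\bigr)\frac{x^2}{2n}-B(x)+O(\log n)=\Bigl(\frac{\theta^2}2-\theta+o(1)\Bigr)\frac n{\log^4n}.$$
The jump therefore takes over at $\theta=2$. It then carries only a fraction $2/\log n$ of the deviation, in contrast with the Weibull case. Since $n\lambda^p\to\infty$ for every $p$, a fixed segment of the Cramér series cannot replace $k$ here.

## 4. Proofs.

We truncate the summands at a low level, and show that at most one of them exceeds it. Splitting according to the number of large summands is classical; see Rozovskii (1993) and Denisov, Dieker and Shneer (2008). A convexity identity then shows that a jump which matters is located at a nondegenerate saddlepoint. This is akin to the minimal droplet size of Biskup, Chayes and Kotecký (2002). Finally, the jump terms are evaluated by running Lindeberg's replacement method in the algebra of Laplace characters.

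The standing conditions are assumed throughout. The notation $O(u^{-\infty})$ means $O(u^{-p})$ for every $p$.

### 4.1. Some lemmas.

**Lemma 4.1.1.** *If $x$ is large and $y\ge x^2$, then $yh(x)-R(y)\ge B(y)$.*

**Proof.** It suffices to show that $y\int_{\sqrt y}^yq\ge2B(y)$. If $\alpha>0$, then for $0<\eta<1$,
$$y\int_{\eta y}^yq\sim\alpha B(y)\int_\eta^1u^{\alpha-2}\,du,$$
and the last integral is as large as we wish when $\eta$ is small. If $\alpha=0$, then $B$ is slowly varying, while $y\int_{\sqrt y}^yq\ge\sqrt y-1$ by (2.1.1). ∎

**Lemma 4.1.2.** *For every $p\ge0$, we have $\mathbb E(X^pe^{Xh(X)};X>u)=O(u^{-\infty})$ and*
$$\sup_{x\ge u}\ \sup_{s\in I_x}\ \mathbb E\bigl(|X|^pe^{sX};\,u<|X|\le x\bigr)=O(u^{-\infty}).$$

**Proof.** For large $v$, we have $Xh(X)\le vh(v)+1$ when $v<X\le v+1$. This event therefore contributes $O(v^pe^{-B(v)})$ to the first expectation. Summing over $v=u,u+1,\dots$ gives the first claim.

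For the second, note that all moments of $F$ are finite, which settles the part where $sX\le0$. If $s>0$ and $u<X\le x$, then $sX\le Xh(X)$ and the first claim applies. Suppose that $s<0$ and $-x\le X<-u$. We argue symmetrically in case (a), and we have $sX\le1$ in case (b). In case (c) the event is empty for large $u$. ∎

Consequently, the distributions proportional to $e^{sy}\mathbf 1_{|y|\le x}F(dy)$, for large $x$ and $s\in I_x$, have uniformly bounded moments of each order. In particular, each derivative of $k_x$ is bounded on $I_x$, uniformly in $x$.

**Proof of Proposition 2.2.1.** Let $M(s)=\mathbb Ee^{sX}\chi(X/\xi(s))$. Each derivative of $\xi$ is bounded by a power of $\xi$. This follows by differentiating the inverse function, because $1/q(x)\le x^2$ and the derivatives of $q$ are bounded.

When $M$ is differentiated $p$ times, the terms containing a derivative of $\chi$ are supported by $\xi/2\le|X|\le\xi$. By Lemma 4.1.2 they are $O(\xi^{-\infty})$. If $s\in I_x\setminus\{0\}$, then $\xi(s)\ge x$, and the same lemma gives
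$$M^{(p)}(s)=\mathbb E(X^pe^{sX};|X|\le x)+O(x^{-\infty}).$$
It follows that $M^{(p)}(s)\to\mathbb EX^p$ as $s\to0$, so $M$ is smooth at $0$. Taking logarithms proves the first claim.

If the indices are less than $1$, the length of $I_x$ is $O(x^{-\eta})$ for some positive $\eta$. Also, $k_x^{(p)}(0)=\gamma_p+O(x^{-\infty})$. Taylor's formula for $k_x^{(p)}$ proves the second claim as soon as $\eta(n+1-m)\ge4m$. ∎

### 4.2. Reduction to at most one jump.

Both theorems are invariant when the weights and $t$ are multiplied by the same positive constant. We therefore take $a=1$, so that $\sigma\ge1$. We set $T=\sigma+t=1/\varepsilon$ and assume that $T$ is large. We take $m=6N+12$, with $N=1$ for Theorem 2.3.2. From now on, all constants and all $o(1)$ terms, as $T\to\infty$, are uniform in the weights, in $t$ and in the indices. Put
$$Y_j=c_jX_j,\qquad T_j=T/a_j,\qquad\beta_j=T_j^{1/4},\qquad b_j=a_j\beta_j\le T^{1/4}.$$
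For $p\ge2$ we have $\sum_jT_j^{-p}\le\sigma^2T^{-p}\le T^{2-p}$. For a jump index, $B_j(b_j)/\log T_j\to\infty$.

Let the $\widehat Y_j$ be independent, and independent of the $Y_j$, with $\widehat Y_j$ distributed as $Y_j$ given $|Y_j|\le b_j$. Set $W=\sum_j\widehat Y_j$ and $W_i=W-\widehat Y_i$. Define
$$P_0=\mathbb P(W>t),\qquad P_i=\mathbb P(Y_i>b_i,\ Y_i+W_i>t).$$
The probability $P_i$ vanishes unless $i$ is a jump index.

**Lemma 4.2.1.** $P_0+\sum_iP_i=\bigl(1+O(T^{-\infty})\bigr)\overline G(t)$.

**Proof.** Let $E=\{S>t\}$. Since $\mathbb P(E\mid Y_j)$ is nondecreasing in $Y_j$,
$$\sum_j\mathbb P(E,\,Y_j<-b_j)\le\mathbb P(E)\sum_j\mathbb P(Y_j<-b_j)=O(T^{-\infty})\mathbb P(E).$$
For distinct jump indices $i$ and $j$, consider
$$E_{ij}=E\cap\{Y_i>b_i,\ Y_j>b_j,\ h_i(Y_i)\le h_j(Y_j)\}.$$
Condition on $U=S-Y_i-Y_j$ and on $Y_j=y>b_j$. Let $z$ be the smallest number such that $z\ge b_i$, $h_i(z)\le h_j(y)$ and $z+y+U\ge t$. Then $E_{ij}$ forces $Y_i\ge z$. By concavity, $R_i(z+y)\le R_i(z)+yh_j(y)$. Hence
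$$\mathbb P(Y_i\ge z)\le Ce^{yh_j(y)}\mathbb P(Y_i>z+y)\le Ce^{yh_j(y)}\mathbb P(Y_i>b_i,\,Y_i+U>t\mid U).$$
We integrate, using Lemma 4.1.2 and the fact that $\mathbb P(Y_j\ge0)$ is bounded below. This gives
$$\mathbb P(E_{ij})=O(T_j^{-\infty})\,\mathbb P(Y_i>b_i,\,Y_i+U>t)=O(T_j^{-\infty})\,\mathbb P(E,\,Y_i>b_i).$$

Let $\nu$ be the number of $i$ with $Y_i>b_i$. It has a finite second moment. Summing the last estimate,
$$\mathbb E(\nu(\nu-1);E)\le2\sum_{i\ne j}\mathbb P(E_{ij})=O(T^{-\infty})\,\mathbb E(\nu;E).$$
Since $\nu\le1+\nu(\nu-1)$, the left side is $O(T^{-\infty})\mathbb P(E)$.

We may thus restrict $E$ to the event where $\nu\le1$ and no $Y_j$ is below $-b_j$. The result follows because $\prod_j\mathbb P(|Y_j|\le b_j)=1-O(T^{-\infty})$. ∎

We now specify the tilts which the truncation allows. Put
$$\delta=T^{-1/4},\qquad\bar\lambda=\min\{h_i(b_i):i\text{ is a jump index}\}.$$
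We have $h_i(b_i)=\beta_i^4h(\beta_i)/T$, with $h_-$ in place of $h$ if $c_i<0$. So the minimum is attained at the largest weight of one of the two signs; we write $*$ for its index. Moreover, $\bar\lambda\to0$.

We claim that
$$c_js\in I_{\beta_j}\qquad\text{for all }j\text{ and all }s\in[-\delta,\bar\lambda].\tag{4.2.1}$$
For negative $s$, this holds because $a_j\delta\le1/\beta_j$. For positive $s$ and a jump index, it is the definition of $\bar\lambda$. For a negative weight in case (c), we have
$$a_j\bar\lambda\le a_jh(T^{1/4})/\kappa\le h(\beta_j)/\kappa\le\sqrt{h(\beta_j)}.$$

By (4.2.1), on $[-\delta,\bar\lambda]$, and together with their first $m$ derivatives,
$$\log\mathbb Ee^{s\widehat Y_j}=k(c_js)+O(T_j^{-m}),\qquad\log\mathbb Ee^{sW}=K(s)+O(T^{2-m}).\tag{4.2.2}$$
The second estimate also holds for $W_i$ and $K_i$. On $[-s_0,s_0]$ we have $0\le K_i\le K$ and $|K''/\sigma^2-1|\le1/100$. There we also have $K^{(p)}=O(\sigma^2)$ for $p\ge2$. Hence the coefficient of $\mathrm D^p$ in $\mathsf H_{K,\lambda}$ is $O(\sigma^{2p/3})$, and the same holds when $K$ is replaced by any of its subsums.

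### 4.3. Locating the jump.

Define
$$\Lambda(w)=\max_{-\delta\le s\le\bar\lambda}\bigl(sw-K(s)\bigr).$$
This function is nonnegative, convex and continuously differentiable. The maximizer is $\Lambda'(w)$. It has the sign of $w$, is Lipschitz with constant $1/(0.99\sigma^2)$, and solves $K'(s)=w$ when it is an interior point.

For a jump index $i$ and $y\ge b_i$, put
$$\phi_i(y)=R_i(y)+\Lambda(t-y)-\Lambda(t).$$
This function tends to infinity, and $\phi_i(b_i)\ge R_i(b_i)-\bar\lambda b_i\ge B_i(b_i)$. We write $r_i$ for any quantity which is $O(T_i^{-\infty})e^{-\Lambda(t)}$.

**Lemma 4.3.1.** *We have $P_0\le Ce^{-\Lambda(t)}$ and*
$$P_i=\mathbb E\bigl(\overline F_i(t-W_i);\,t-W_i\ge b_i\bigr)+r_i.$$
*For any Borel subset $M$ of $[b_i,\infty)$,*
$$\mathbb E\bigl(\overline F_i(t-W_i);\,t-W_i\in M\bigr)\le CTe^{-\Lambda(t)}\sup_Me^{-\phi_i}.$$

**Proof.** Chernoff's bound with $s=\Lambda'(t)$ gives the first claim. It also gives
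$$\overline F_i(b_i)\mathbb P(W_i>t-b_i)\le Ce^{-B_i(b_i)-\Lambda(t)},$$
which is the second claim.

For the third, cut $M$ into at most $T+1$ pieces, each of which has diameter at most $1$ or lies in $[t,\infty)$. Consider a piece with infimum $y$, and let $s=\Lambda'(t-y)$. When $t-W_i$ is in this piece, $\overline F_i(t-W_i)\le Ce^{-R_i(y)}$ and $s(W_i-t+y)\ge-1$. By (4.2.2), the piece contributes at most $Ce^{-R_i(y)-\Lambda(t-y)}$. ∎

Next we collect some bounds which hold at any saddlepoint $(x,\lambda)$. Write $q=q_i(x)$, and define
$$Q_i=e^{K_i(\lambda)-\lambda(t-x)-R_i(x)},\qquad f(y)=e^{\lambda(y-x)-R_i(y)+R_i(x)},\qquad\psi(y)=f(y)\chi\bigl(10(y-x)/x\bigr).$$
Thus $J_i=Q_i\int_{|y-x|\le x/10}\mathsf H_{K_i,\lambda}f\,d\Gamma_i$.

**Lemma 4.3.2.** *If the $i$-th saddlepoint exists, then $x\ge\sqrt{T/3}$ and $q\le3/T$. For $|y-x|\le x/10$ and $p\ge0$,*
$$|f^{(p)}(y)|+|\psi^{(p)}(y)|\le C_p\,q^{p/2}e^{2q(y-x)^2/3}.\tag{4.3.1}$$
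*Moreover,*
$$\sigma^{2p/3}q^{p/2}\le(3/T)^{p/6},\qquad\int e^{0.7q(y-x)^2}\Gamma_i(dy)\le C,\tag{4.3.2}$$
*and $|J_i|+J_i^\circ\le CQ_i\le Ce^{-\Lambda(t)-\phi_i(x)}$.*

**Proof.** Since $x^2q\ge1$ and $\sigma^2q\le2/3$, we have $x\ge\sigma$. Therefore
$$T=\sigma+x+K'(\lambda)\le x+2\sigma^2\le3x^2,\qquad Tq\le2\lambda+4/3\le3.$$
This also proves the first part of (4.3.2).

The function $g=\log f$ vanishes at $x$, as does its derivative. For $|y-x|\le x/10$, we have $0<g''\le1.25q$ and, for $p\ge2$, $|g^{(p)}|\le C_pqx^{2-p}\le C_pq^{p/2}$. Hence
$$|f^{(p)}(y)|\le C_pq^{p/2}\bigl(1+\sqrt q\,|y-x|\bigr)^pe^{0.625q(y-x)^2}.$$
As $1/x\le\sqrt q$, this gives (4.3.1).

The mean of $\Gamma_i$ is within $1$ of $x$, and its variance is at most $1.01\sigma^2$. Since $1.4\times1.01\times2/3<1$, the second part of (4.3.2) follows.

These bounds give $|J_i|\le CQ_i$, and $J_i^\circ\le CQ_i$ is immediate. Finally, $\lambda$ maximizes $s(t-x)-K(s)$ over $[-s_0,s_0]$. So $\lambda(t-x)-K_i(\lambda)\ge\Lambda(t-x)$. ∎

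We call a jump index *active* if the set
$$\Omega_i=\{y\ge b_i:\ \phi_i(y)<B_i(b_i)/10\}$$
is not empty. Outside $\Omega_i$ we have $e^{-\phi_i}=O(T_i^{-\infty})$. Therefore, by the last two lemmas,
$$P_i+|J_i|+J_i^\circ=r_i\qquad\text{if }i\text{ is not active.}\tag{4.3.3}$$
The next lemma is the key step for the other indices.

**Lemma 4.3.3.** *Let $i$ be active. Then the $i$-th saddlepoint exists, $x$ minimizes $\phi_i$, and $Q_i\sim e^{-\Lambda(t)-\phi_i(x)}$. Furthermore,*
$$x^2/\sigma^2\ge B_i(x),\qquad\lambda\pm xq/2\in[0,\bar\lambda].\tag{4.3.4}$$
*Uniformly over $y\in\Omega_i$ with $|y-x|\ge x/20$, we have $e^{-\phi_i(y)}=O(T^{-\infty})e^{-\phi_i(x)}$.*

**Proof.** The set $\Omega_i$ is bounded and open, and does not contain $b_i$. Each of its components therefore contains a critical point of $\phi_i$. Let $x$ be any critical point in $\Omega_i$, and put $\lambda=h_i(x)=\Lambda'(t-x)$ and $q=q_i(x)$. We have the identity
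$$\phi_i(x)=B_i(x)-\int_0^x\bigl(\Lambda'(t-x+u)-\lambda\bigr)\,du.$$
Since $\phi_i(x)<B_i(x)/10$, the integral exceeds $0.9B_i(x)$. It is at most $x^2/(1.98\sigma^2)$, and also at most $(\bar\lambda-\lambda)x$. With (2.1.1), we obtain
$$\frac{x^2}{\sigma^2}\ge1.78\,B_i(x),\qquad\sigma^2q\le\frac{1.1}{1.78}<\frac23,\qquad\bar\lambda-\lambda\ge\frac{0.9B_i(x)}x\ge\frac{xq}2.$$
Also $\lambda\ge xq/2$, by (2.1.1). This proves (4.3.4).

As $\lambda$ is interior to $[-\delta,\bar\lambda]$, we have $K'(\lambda)=t-x$. So $(x,\lambda)$ is the saddlepoint. By its uniqueness, $\Omega_i$ is an interval on which $\phi_i$ decreases up to $x$ and increases afterwards. The equivalent of $Q_i$ holds because $k(c_i\lambda)\to0$.

It remains to prove that $(\phi_i(x-z)-\phi_i(x))/\log T\to\infty$ for $z=\pm x/20$. Put $\mu=\min(\bar\lambda-\lambda,\lambda+\delta)$, which is at least $xq/2$. Let $u$ have the sign of $z$, with $|u|=\min(|z|/\sigma^2,\mu)$. Then $\sigma^2u^2\le uz$ and $qz^2\le2uz/3$. Taking $s=\lambda+u$ in the definition of $\Lambda$, and using Taylor's formula, we get
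$$\Lambda(t-x+z)\ge\Lambda(t-x)+(\lambda+u)z-0.505\,\sigma^2u^2,$$
$$R_i(x-z)\ge R_i(x)-\lambda z-0.625\,qz^2.$$
Adding these inequalities gives $\phi_i(x-z)-\phi_i(x)\ge uz/20$. Finally, $uz$ is at least a positive constant times $\min(B_i(x),\delta x)$. This minimum is much larger than $\log T$, since $x\ge\sqrt{T/3}$. ∎

### 4.4. Evaluation of the terms.

For $\lambda\in[0,\bar\lambda]$, let $\widetilde{\mathbb E}$ be an expectation under which the $\widehat Y_j$ are independent, each with its distribution tilted by $e^{\lambda y}$. Under it, $\widehat Y_j/a_j$ has uniformly bounded moments of each order, by (4.2.1) and Lemma 4.1.2. The cumulants of $\widehat Y_j$ are given by (4.2.2).

**Lemma 4.4.1.** *If $i$ is active, then, at its saddlepoint,*
$$\widetilde{\mathbb E}\,\psi(t-W_i)=\int\mathsf H_{K_i,\lambda}\psi\,d\Gamma_i+O(T^{-N}).$$

**Proof.** Renumber the indices other than $i$ as $1,2,\dots$ Put $Z_j=\widehat Y_j-c_jk'(c_j\lambda)$. Let the $N_j$ be centered normal variables with variances $c_j^2k''(c_j\lambda)$, independent of each other and of everything else.

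Let $\mathsf H_j$ be the operator $\mathsf H$ built at $\lambda$ from the function $s\mapsto k(c_js)$. Put $\mathsf P_j=\mathsf H_1\circ\dots\circ\mathsf H_j$, with $\mathsf P_0$ the identity. Define
$$V_j=t-K_i'(\lambda)-\sum_{l<j}N_l-\sum_{l>j}Z_l,\qquad\Delta_j=\widetilde{\mathbb E}\,\mathsf P_{j-1}\psi(V_j-Z_j)-\widetilde{\mathbb E}\,\mathsf P_j\psi(V_j-N_j).$$
The series $\sum\Delta_j$ telescopes. Its sum is the difference to be estimated, because $\psi$ is smooth with compact support and $\sum_{l>j}Z_l\to0$ in $L^2$.

Put $u_0=xq/2$, which is at most $1$. We first show that for every real $z$,
$$\widetilde{\mathbb E}\,|\psi^{(p)}(V_j+z)|\le C_p\,q^{p/2}e^{u_0|z|}.\tag{4.4.1}$$
Let $U$ be centered normal with variance $4q/3$. If $|w|\le x/10$, then
$$\mathbb E(e^{Uw};|U|\le u_0)=e^{2qw^2/3}\,\mathbb P(|U+4qw/3|\le u_0).$$
The last probability is bounded below, since $4q|w|/3\le u_0/2$ and $x^2q\ge1$. So (4.3.1) implies, for all real $y$,
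$$|\psi^{(p)}(y)|\le C_pq^{p/2}\,\mathbb E(e^{U(y-x)};|U|\le u_0).$$
For $|u|\le u_0$, the tilt $\lambda-u$ lies in $[0,\bar\lambda]$ by (4.3.4). Hence (4.2.2) gives $\widetilde{\mathbb E}e^{u(V_j-x)}\le Ce^{0.505\sigma^2u^2}$. Since $1.01\sigma^2\times4q/3<0.9$, the expectation of $e^{0.505\sigma^2U^2}$ is bounded. This proves (4.4.1).

Using the tilts $\lambda\pm u_0$, we also have $\widetilde{\mathbb E}|Z_j|^{m+1}e^{u_0|Z_j|}\le Ca_j^{m+1}$. The same bound holds for $N_j$. In $\Delta_j$, expand each derivative of $\psi$ about $V_j$ by Taylor's formula of order $m$. The coefficient of $\mathrm D^p$ in $\mathsf P_j$ is $O(\sigma^{2p/3})$, so (4.4.1) and (4.3.2) yield
$$\Delta_j=\widetilde{\mathbb E}\,(\mathsf L_{Z_j}\mathsf P_{j-1}-\mathsf L_{N_j}\mathsf P_j)\psi(V_j)+O(a_j^{m+1}T^{-m/6}).$$
Here the products are ordinary ones, of degree at most $2m$, and $\mathsf L_{Z_j}$ is computed under $\widetilde{\mathbb E}$.

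By (4.2.2), the coefficients of $\mathsf L_{Z_j}-\mathsf L_{N_j}\circ\mathsf H_j$ are $O(T_j^{-m})$. Thus, for $p\le m$, the coefficient of $\mathrm D^p$ in the last display is $O(T_j^{-m}\sigma^{2p/3})$. For $p>m$ it is $O(a_j^2\sigma^{2p/3})$, because the nonconstant coefficients of both characters are $O(a_j^2)$. Another use of (4.4.1) and (4.3.2) gives $\Delta_j=O(a_j^2T^{-m/6})$. The sum over $j$ is $O(T^{2-m/6})=O(T^{-N})$. ∎

**Lemma 4.4.2.** *If $i$ is active, then $P_i\ge Q_i/2$ and $P_i=J_i^\circ+o(Q_i)+r_i$. If the tails are smooth, then $P_i=J_i+O(T^{-N})Q_i+r_i$.*

**Proof.** Let $P_i'$ be the expectation of $\overline F_i(y)\chi(10(y-x)/x)$ at $y=t-W_i$. Since $0.9x>b_i$, Lemmas 4.3.1 and 4.3.3 give
$$0\le P_i-P_i'=O(T^{-\infty})Q_i+r_i.$$
Tilting and using (4.2.2), we obtain
$$P_i'=(1+\eta)\,Q_i\,\widetilde{\mathbb E}\psi(t-W_i).$$
Here $\eta=o(1)$ in general, and $\eta=O(T^{2-m})$ if the tails are smooth.

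By (4.3.4), the set $|y-x|\ge x/20$ has $\Gamma_i$-measure $O(T^{-\infty})$. By (4.3.1), (4.3.2) and Hölder's inequality, it follows that
$$Q_i\int\mathsf H_{K_i,\lambda}\psi\,d\Gamma_i=J_i+O(T^{-\infty})Q_i.$$
Together with Lemma 4.4.1, this proves the assertion on smooth tails.

The same bounds show that $\int\mathsf H_{K_i,\lambda}\psi\,d\Gamma_i=\int\psi\,d\Gamma_i+o(1)$. Represent $\Gamma_i$ as the distribution of $y=t-K_i'(\lambda)+\zeta\sqrt{K_i''(\lambda)}$, with $\zeta$ standard normal. Since $\lambda$ and $q$ tend to $0$, we have $qK_i''(\lambda)=\sigma^2q+o(1)$. For bounded $\zeta$, (4.3.4) gives $y-x=o(x)$, so that
$$\psi(y)=\exp\bigl(\sigma^2q\zeta^2/2+o(1)\bigr).$$
By (4.3.2), $\psi(y)$ is uniformly integrable. Hence $\int\psi\,d\Gamma_i=(1-\sigma^2q)^{-1/2}+o(1)$. As $J_i^\circ\sim Q_i(1-\sigma^2q)^{-1/2}$, the other two assertions follow. ∎

We turn to the term without a jump. We use two standard inequalities (Petrov, 1975, chapter V). The Berry–Esseen inequality bounds the Kolmogorov distance between a sum of independent variables and the normal distribution with the same mean and variance. The bound is a constant times the sum of the third absolute central moments, divided by the cube of the standard deviation.

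Esseen's smoothing inequality concerns a probability measure $\pi$ and a signed measure $\pi'$ of mass $1$ whose density is bounded by $M$. For every positive $L$, their Kolmogorov distance is at most
$$C\int_{-L}^L\frac{|\widehat\pi(u)-\widehat{\pi'}(u)|}{|u|}\,du+\frac{CM}L .$$

**Lemma 4.4.3.** *If $t\le K'(\bar\lambda)$, then $P_0\sim A^\circ$ and $e^{-\Lambda(t)}\le C\sigma P_0$. If moreover the tails are smooth, then $A=(1+O(T^{-N}))P_0$.*

**Proof.** Here $T\le2\sigma^2$, and the solution $\lambda$ of $K'(\lambda)=t$ lies in $[0,\bar\lambda]$. Put $v=K''(\lambda)$, so that $v\sim\sigma^2$. Let $\pi$ be the tilted distribution of $W-t$. By (4.2.2),
$$P_0=\bigl(1+O(T^{2-m})\bigr)e^{-\Lambda(t)}\int_{(0,\infty)}e^{-\lambda z}\,\pi(dz).$$
Replacing $\pi$ by another measure of mass $1$ changes the integral by at most twice their Kolmogorov distance.

By the Berry–Esseen inequality and (4.2.2), the integral is $e^{\lambda^2v/2}\overline\Phi(\lambda\sqrt v)+O(1/\sigma)$. The first term is equivalent to $e^{\lambda^2\sigma^2/2}\overline\Phi(\lambda\sigma)$. It is of exact order $1/(1+\lambda\sigma)$, which is much larger than $1/\sigma$. This proves the first two claims.

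Now let the tails be smooth, and let $\pi'$ have density $\mathsf H_{K,\lambda}\varphi_v$. For $|u|\le\sigma^{-5/6}$, Taylor's formula and (4.2.2) give
$$\log\widehat\pi(u)=\sum_{2\le p\le m}\frac{K^{(p)}(\lambda)}{p!}(\mathrm iu)^p+O\bigl(\sigma^2|u|^{m+1}+T^{2-m}|u|\bigr).$$
On this range $\sigma^{2/3}|u|\le1$. Expanding the exponential of the terms of degree at least $3$, we obtain
$$|\widehat\pi(u)-\widehat{\pi'}(u)|\le C\bigl((\sigma^{2/3}|u|)^{m+1}+T^{2-m}|u|\bigr)e^{-vu^2/2}.$$

The tilted and truncated versions of $F$ all dominate a fixed positive multiple of Lebesgue measure on a fixed interval. The moduli of their characteristic functions are therefore at most $\exp(-c\min(u^2,1))$, for some positive $c$. Since $a_j\le1$,
$$|\widehat\pi(u)|\le\exp\Bigl(-c\sum_j\min(a_j^2u^2,1)\Bigr)\le\exp\bigl(-c\sigma^2\min(u^2,1)\bigr).$$
Thus both transforms are $O(\sigma^{-\infty})$, uniformly for $|u|>\sigma^{-5/6}$.

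The smoothing inequality with $L=\sigma^m$ bounds the distance between $\pi$ and $\pi'$ by $C\sigma^{-(m+1)/3}$. Consequently,
$$|P_0-A|\le C\sigma^{-(m-2)/3}P_0\le CT^{-N}P_0.$$
∎

### 4.5. Proof of Theorems 2.3.1 and 2.3.2.

One case remains to be examined: that in which the truncated variables cannot reach $t$ with an allowed tilt.

**Lemma 4.5.1.** *If $t>K'(\bar\lambda)$, then $e^{-\Lambda(t)}$, $P_0$, $A$ and $A^\circ$ are all $O(T^{-\infty})\overline G(t)$.*

**Proof.** Take $y=\sqrt T$. We claim that
$$\Lambda(t)-\Lambda(t-y)\ge\bar\lambda y-2.$$
If $t-y\ge K'(\bar\lambda)$, the left side equals $\bar\lambda y$. Otherwise $T\le2\sigma^2+\sqrt T$, so that $y^2\le3\sigma^2$. The claim then follows from $\Lambda'(t)=\bar\lambda$ and the Lipschitz bound on $\Lambda'$.

Recall that $\bar\lambda=h_*(b_*)$, and note that $y/a_*\ge\beta_*^2$. Lemma 4.1.1 gives $\bar\lambda y-R_*(y)\ge B_*(y)$. Therefore $\phi_*(y)\le2-B_*(y)$, and the index $*$ is active. By Lemmas 4.3.3, 4.4.2 and 4.2.1,
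$$e^{-\Lambda(t)}\le Ce^{-B_*(y)}Q_*\le Ce^{-B_*(y)}P_*=O(T^{-\infty})\overline G(t).$$

The three other quantities are $O(e^{-\Lambda(t)})$. For $P_0$ this is Lemma 4.3.1. For $A$ and $A^\circ$, when they are nonzero, we have $\lambda t-K(\lambda)\ge\Lambda(t)$. Moreover, $\mathsf H_{K,\lambda}\varphi_{K''(\lambda)}$ is bounded in $L^1$, and $e^{u^2/2}\overline\Phi(u)\le1/2$ for $u\ge0$. ∎

We can now conclude. Lemmas 4.4.3, 4.5.1 and 4.2.1 show that $e^{-\Lambda(t)}\le CT\,\overline G(t)$ in all cases. Hence
$$\sum_i|r_i|=O(T^{-\infty})\overline G(t).$$
By Lemmas 4.4.2 and 4.2.1, the sum of the $Q_i$ over the active indices is at most $3\overline G(t)$.

If the tails are smooth, (4.3.3) and Lemmas 4.4.2, 4.4.3 and 4.5.1 then give
$$|P_0-A|+\sum_i|P_i-J_i|\le CT^{-N}\overline G(t).$$
Under the standing conditions alone, they give
$$|P_0-A^\circ|+\sum_i|P_i-J_i^\circ|=o\bigl(\overline G(t)\bigr).$$
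Since $T=1/\varepsilon$, both theorems follow from Lemma 4.2.1. ∎

## References

F. Aurzada (2020). Large deviations for infinite weighted sums of stretched exponential random variables, *J. Math. Anal. Appl.*, 485; arXiv:1907.07386.

Ph. Barbe, W.P. McCormick (2005). Asymptotic expansions for infinite weighted convolutions of light subexponential distributions, arXiv preprint.

A. Bassanoni, O. Hamdi (2026). Beyond the big jump: a perturbative approach to stretched-exponential processes, arXiv:2603.01829.

N.H. Bingham, C.M. Goldie, J.L. Teugels (1989). *Regular Variation*, Cambridge University Press.

M. Biskup, L. Chayes, R. Kotecký (2002). On the formation/dissolution of equilibrium droplets, *Europhys. Lett.*, 60, 21–27.

A.A. Borovkov, K.A. Borovkov (2008). *Asymptotic Analysis of Random Walks: Heavy-Tailed Distributions*, Cambridge University Press.

A.A. Borovkov, A.A. Mogul'skii (2006). Integro-local and integral theorems for sums of random variables with semiexponential distributions, *Sibirsk. Mat. Zh.*, 47, 1218–1257.

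S. Burov (2026). A Gaussian-remainder hierarchy for sums of random variables with big-jump statistics, arXiv:2607.12357.

V.P. Chistyakov (1964). A theorem on sums of independent positive random variables and its applications to branching random processes, *Theory Probab. Appl.*, 9, 640–648.

R.A. Davis, S.I. Resnick (1988). Extremes of moving averages of random variables from the domain of attraction of the double exponential distribution, *Stoch. Proc. Appl.*, 30, 41–68.

D. Denisov, A.B. Dieker, V. Shneer (2008). Large deviations for random walks under subexponentiality: the big-jump domain, *Ann. Probab.*, 36, 1946–1991.

N.M. Ercolani, S. Jansen, D. Ueltschi (2019). Singularity analysis for heavy-tailed random variables, *J. Theoret. Probab.*, 32; arXiv:1509.05199.

N. Gantert, K. Ramanan, F. Rembart (2014). Large deviations for weighted sums of stretched exponential random variables, *Electron. Commun. Probab.*, 19; arXiv:1401.4577.

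I.A. Ibragimov, Yu.V. Linnik (1971). *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff.

T. Mikosch, I. Rodionov (2021). Precise large deviations for dependent subexponential variables, *Bernoulli*, 27; arXiv:2009.05790.

A.V. Nagaev (1969). Integral limit theorems taking large deviations into account when Cramér's condition does not hold, I and II, *Theory Probab. Appl.*, 14, 51–64 and 193–208.

S.V. Nagaev (1973). Large deviations for sums of independent random variables, in *Transactions of the Sixth Prague Conference on Information Theory*, 657–674, Academia.

M. Peligrad, H. Sang, Y. Zhong, W.B. Wu (2014). Exact moderate and large deviations for linear processes, *Statist. Sinica*, 24; arXiv:1111.0537.

V.V. Petrov (1975). *Sums of Independent Random Variables*, Springer.

L.V. Rozovskii (1993). Probabilities of large deviations on the whole axis, *Theory Probab. Appl.*, 38, 53–79.

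L. Saulis (1999). Asymptotic expansions of large deviations for sums of nonidentically distributed random variables, *Acta Appl. Math.*, 58, 291–310.

N.R. Smith (2025). Subleading-order theory for condensation transitions in large deviations of sums of independent and identically distributed random variables, arXiv:2503.19581.
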